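\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.4in, centering]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}

\title[A short proof for a singular Falconer problem]{A short proof for a singular variant of the Falconer distance problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a compact set $E\subset\R^d$, $d\ge1$, consider
$$\Box(E)=\left\{\sqrt{|x-y|^2+|x-z|^2}: x,y,z\in E,\ y\neq z\right\}.$$
A theorem of Borges, Iosevich and Ou states that $\Box(E)$ has positive Lebesgue measure when $E$ has Hausdorff dimension above $\frac d2+\frac14$, and that for $d=1$ the point $x$ can be held fixed. We derive both statements from one elementary inequality, using only Frostman's lemma, Cauchy--Schwarz and basic properties of the Fourier transform.

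One more application of the same inequality shows that $x$ can be held fixed in every dimension, and lowers the threshold to $\frac d2+\frac16$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $E\subset\R^d$, $d\ge1$, be compact, and write $\dim(E)$ for its Hausdorff dimension. The pinned and unpinned box sets of $E$ are
\begin{equation*}
\Box_x(E)=\left\{\sqrt{|x-y|^2+|x-z|^2}\colon y,z\in E,\ y\ne z\right\},\qquad
\Box(E)=\bigcup_{x\in E}\Box_x(E).
\end{equation*}
They record the distances between the diagonal of $E\times E$ and the rest of $E\times E$. They were studied by Borges, Iosevich and Ou \cite{BIO}, and distances to the diagonal were considered independently by Gaitan, Greenleaf, Palsson and Psaromiligkos \cite{GGPP}. We are concerned with two questions.
\begin{enumerate}
\item Which lower bounds on $\dim(E)$ force $\mathcal L^1(\Box(E))>0$?
\item Which ones force $\mathcal L^1(\Box_x(E))>0$ for some $x\in E$?
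\end{enumerate}

The model for both is Falconer's problem \cite{Fal85} for the distance set $\Delta(E)=\{|x-y|:x,y\in E\}$ and its pinned version $\Delta_x(E)=\{|x-y|:y\in E\}$, where $d\ge2$. A proof that $\dim(E)>\frac d2$ implies $\mathcal L^1(\Delta(E))>0$ was recently released by OpenAI \cite{OAI}, and has been reworked in \cite{BIY,ILLLR}. For $\Delta_x(E)$, the lowest thresholds known to us are $\frac54$ in the plane \cite{GIOW,GLW} and $\frac d2+\frac14-\frac1{8d+4}$ for $d\ge3$ \cite{DORZ}. Taking $z=x$ gives $\Box_x(E)\supset\Delta_x(E)\setminus\{0\}$, so all of these results pass to box sets. Their proofs, however, require radial projection theorems together with decoupling or a multiscale iteration. We use none of these tools.

\subsection*{Main results and methods}

Our main purpose is to give a short, self-contained proof of the theorem announced in the abstract of \cite{BIO}, in the full form in which it is stated there as Theorem 2.

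\begin{thm}[Borges, Iosevich and Ou]\label{thm: measure}
If $E\subset\R^d$, $d\ge1$, is compact and $\dim(E)>\frac d2+\frac14$, then $\mathcal L^1(\Box(E))>0$. If in addition $d=1$, then $\mathcal L^1(\Box_x(E))>0$ for some $x\in E$.
\end{thm}

With one further paragraph, the proof gives a stronger statement.

\begin{thm}\label{thm: pinned}
If $E\subset\R^d$, $d\ge1$, is compact and $\dim(E)>\frac d2+\frac16$, then $\mathcal L^1(\Box_x(E))>0$ for some $x\in E$.
\end{thm}

For $d\ge2$ this threshold is below the pinned thresholds quoted above, and the result appears to be new. For $d=1$ it already follows from a theorem of M.-Q. Pham on pins in a hyperplane \cite{Pham}, and its unpinned form follows from the work of Koh, T. Pham and Shen \cite{KPS}.

In \cite{BIO}, the first part of Theorem \ref{thm: measure} is approached through the decay of the Fourier transform of the sphere in $\R^{2d}$, Sobolev bounds for two bilinear operators, and complex interpolation along a family of Riesz potentials. The second part invokes a theorem of Liu on pinned distances. We work instead with
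\begin{equation*}
Q(x,y,z)=\tfrac12\left(|x-y|^2+|x-z|^2\right)
\end{equation*}
and take the Fourier transform in the \emph{value} of $Q$. For fixed $x$, the variables $y$ and $z$ then separate and contribute two equal factors. Thus the Fourier transform of the distribution of $Q$ is bounded, at each frequency, by the square of an $L^2$ norm in $x$. A large sieve inequality (Lemma \ref{lem: sieve}) bounds that norm, and Plancherel's theorem finishes the proof. This is done in Section \ref{sec: sieve}. In Section \ref{sec: pinned} the same inequality reduces the pinned problem to counting approximate right angles. On the line the count is trivial, and in higher dimensions it follows from Lemma \ref{lem: sieve} again.

The ingredients have a history, although we prove everything we use. Lemma \ref{lem: sieve} is a standard estimate. It is a form of the double large sieve of Bombieri and Iwaniec \cite{BI}, and of the volume bound in the fractal uncertainty principle \cite{Dya}. Bourgain \cite{Bou} used such a bound to obtain Fourier decay for multiplicative convolutions. The first step of Section \ref{sec: pinned} amounts to Falconer's estimate for exceptional projections \cite{Fal82}, applied after lifting to the paraboloid, as in \cite{Pham,FP}. The relation between additive quadruples on the paraboloid and right angles is well known; see \cite{Dem}. Our count is a Euclidean adaptation of the finite field energy bound of Iosevich, Koh and Lewko \cite{IKL}, and can also be read as an incidence bound of the type in \cite{EIT}. The closest precedent for Theorem \ref{thm: pinned} is due to Koh, T. Pham, Shen and Vinh \cite{KPSV}, who used energy on the paraboloid to reach the exponent $\frac d2+\frac16$ for $\Delta(E)+\Delta(E)$ over finite fields.

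We now fix the setting. Call $\mu$ an \emph{$s$-Frostman measure} if it is a compactly supported Borel probability measure with
\begin{equation*}
\mu(B(x,r))\le Cr^s\quad\text{for all }x\text{ and all }r>0.
\end{equation*}
By Frostman's lemma \cite[Theorem 2.7]{Mat}, $E$ carries such a measure $\mu$ whenever $0<s<\dim(E)$. Since $\mu$ has no atoms, its support is infinite. Intersecting $E$ with disjoint closed balls centered in that support gives any finite number of disjoint compact sets $E_1,E_2,\dots\subset E$ of positive measure. The normalized restriction $\mu_j$ of $\mu$ to $E_j$ is again $s$-Frostman.

The map $t\mapsto t^2/2$ takes null sets to null sets, so in both theorems it suffices to show that the corresponding values of $Q$ form a set of positive measure. We write $\hat\mu(\xi)=\int e^{-2\pi i\xi\cdot x}\,d\mu(x)$. Implicit constants may depend on the dimension, the Frostman exponents and constants, a bound for the supports, and the distances between the sets $E_j$.

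\subsection*{Further extensions}

The paper \cite{BIO} has another main result, its Theorem 1. It says that for $d\ge2$ some $\Box_x(E)$ contains an interval when $\dim(E)$ exceeds $\frac d2+\frac14$ for even $d$, or $\frac d2+\frac14+\frac1{8d-4}$ for odd $d$. It is deduced there from Steinhaus's theorem and pinned distance theorems such as \cite{GIOW}. We do not give a new proof of that result: for two squared distances, our method produces an interval only above $\frac{d+1}2$. In Section \ref{sec: interval} we obtain an interval above $\frac d2+\frac3{10}$ for three squared distances, and above $\frac d2+\frac16$ for four or more.

\section{The large sieve approach}\label{sec: sieve}

This section contains the basic inequality and the proof of the unpinned part of Theorem \ref{thm: measure}.

\begin{lem}\label{lem: sieve}
Let $\alpha,\beta$ be Borel probability measures supported in $B(0,M)\subset\R^m$, and let $\alpha$ be $a$-Frostman. Then for all $R\ge1$ and all Borel functions $f$ with $|f|\le1$,
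\begin{equation*}
\int|\widehat{f\beta}(Ru)|^2\,d\alpha(u)\lesssim R^{m-a}\,(\beta\times\beta)\{(v,v')\colon|v-v'|\le1/R\}.
\end{equation*}
In particular, if $\beta$ is also $a$-Frostman, the left side is $\lesssim R^{m-2a}$.
\end{lem}

\begin{proof}
Fix a Schwartz function $\phi\ge0$ with $\phi\ge1$ on $B(0,M+1)$ and $\hat\phi$ supported in $B(0,1)$. (Take $\phi=2|\hat\eta|^2$, where $\eta\ge0$ is smooth, has integral $1$, and is supported close enough to the origin.) Put $h=f/\phi$ on the support of $\beta$, so that $|h|\le1$ and $\widehat{f\beta}=\hat\phi*\widehat{h\beta}$. By Cauchy--Schwarz, $|\widehat{f\beta}(Ru)|^2\lesssim\int_{B(Ru,1)}|\widehat{h\beta}|^2$. Integrating in $u$,
\begin{equation*}
\begin{split}
\int|\widehat{f\beta}(Ru)|^2\,d\alpha(u)
&\lesssim\int|\widehat{h\beta}(\xi)|^2\,\alpha\big(B(\xi/R,1/R)\big)\,d\xi\\
&\lesssim R^{-a}\int|\widehat{h\beta}(\xi)|^2\,\phi(\xi/R)\,d\xi\\
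&=R^{m-a}\iint\hat\phi\big(R(v-v')\big)\,h(v)\overline{h(v')}\,d\beta(v)\,d\beta(v').
\end{split}
\end{equation*}
The second line uses that $\alpha(B(\xi/R,1/R))=0$ unless $|\xi/R|\le M+1$. The last integrand is bounded and vanishes when $|v-v'|>1/R$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm: measure}]
Take $\frac d2+\frac14<s<\dim(E)$. With $f_\tau(y)=e^{\pi i\tau|y|^2}$, expanding the square gives
\begin{equation*}
F(x,\tau):=\int e^{\pi i\tau|x-y|^2}\,d\mu(y)=e^{\pi i\tau|x|^2}\,\widehat{f_\tau\mu}(\tau x).
\end{equation*}
Let $\nu$ be the image of $\mu\times\mu\times\mu$ under $Q$. For $\tau\ge1$, Lemma \ref{lem: sieve} yields
\begin{equation}\label{eqn: decay}
|\hat\nu(\pm\tau)|=\left|\int F(x,\tau)^2\,d\mu(x)\right|\le\int|\widehat{f_\tau\mu}(\tau x)|^2\,d\mu(x)\lesssim\tau^{d-2s}.
\end{equation}
Since $2s-d>\frac12$ and $|\hat\nu|\le1$, we have $\hat\nu\in L^2(\R)$. By Plancherel's theorem, $\nu$ is absolutely continuous. As $\mu$ has no atoms, almost every triple has $y\ne z$. Hence the $\sigma$-compact set $\{Q(x,y,z):x,y,z\in E,\ y\ne z\}$ has $\nu$ measure $1$, and so has positive Lebesgue measure.
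\end{proof}

\section{The pinned result}\label{sec: pinned}

Let $\nu_x$ be the image of $\mu_1\times\mu_2$ under $(y,z)\mapsto Q(x,y,z)$. Both pinned statements come from the following estimate.

\begin{prop}\label{prop: pinned}
If $\frac{d-1}2<s<\frac{d+1}2$, then for all $R\ge1$,
\begin{equation*}
I(R):=\int_R^{2R}\!\!\int|\hat\nu_x(\tau)|^2\,d\mu(x)\,d\tau\lesssim R^{\frac{3d+1}2-3s}.
\end{equation*}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm: pinned} and the second part of Theorem \ref{thm: measure}]
Take $\frac d2+\frac16<s<\min\{\dim(E),\frac{d+1}2\}$. The exponent in Proposition \ref{prop: pinned} is then negative. Summing over $R=1,2,4,\dots$ shows that $\hat\nu_x\in L^2(\R)$ for $\mu$-almost every $x$. For such $x$ the measure $\nu_x$ is absolutely continuous, so the compact set $Q(x,E_1,E_2)$ that carries it has positive measure. The condition $y\neq z$ holds because $E_1\cap E_2=\emptyset$.
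\end{proof}

We now prove the proposition. Theorem \ref{thm: measure} needs only the first of the two subsections below.

\subsection{Reduction to right angles, and the case $d=1$}

Put $P(y)=(y,\frac12|y|^2)\in\R^{d+1}$, and let $\lambda$ be the image of $\mu_1\times\mu_2$ under $(y,z)\mapsto P(y)+P(z)$. Since
\[
Q(x,y,z)=|x|^2-(x,-1)\cdot\big(P(y)+P(z)\big),
\]
we have $|\hat\nu_x(\tau)|=|\hat\lambda(\tau(x,-1))|$. Let $\alpha$ be the image of $\mu\times\mathcal L^1|_{[1,2]}$ under $(x,t)\mapsto t(x,-1)$. This map is bi-Lipschitz on $E\times[1,2]$, so $\alpha$ is $(s+1)$-Frostman. By Lemma \ref{lem: sieve} in $\R^{d+1}$,
\begin{equation}\label{eqn: energy}
I(R)=R\int|\hat\lambda(Ru)|^2\,d\alpha(u)\lesssim R^{d+1-s}\,(\lambda\times\lambda)\{|v-v'|\le1/R\}.
\end{equation}

The last factor is the measure of the set of $(y,z,y',z')\in(E_1\times E_2)^2$ with $|P(y)+P(z)-P(y')-P(z')|\le1/R$. For such a quadruple, the first $d$ coordinates give $|z'-(y+z-y')|\le1/R$. The last coordinate then gives
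\[
2(y-y')\cdot(z-y')=|y+z-y'|^2+|y'|^2-|y|^2-|z|^2=O(1/R).
\]
Once $y,z,y'$ are fixed, $z'$ is confined to a ball of $\mu_2$ measure $\lesssim R^{-s}$. Therefore \eqref{eqn: energy} implies
\begin{equation*}
I(R)\lesssim R^{d+1-2s}\Lambda(C/R),
\end{equation*}
where
\begin{equation*}
\Lambda(\delta)=\sup_{z\in E_2}\,(\mu_1\times\mu_1)\{(y,y')\colon|(y-y')\cdot(z-y')|\le\delta\}.
\end{equation*}
Proposition \ref{prop: pinned} thus follows from the bound
\begin{equation}\label{eqn: angles}
\Lambda(\delta)\lesssim\delta^{\gamma}\quad\text{for all }\delta>0,\qquad\text{where }\gamma=s-\tfrac{d-1}2\in(0,1).
\end{equation}

If $d=1$, then $|z-y'|\gtrsim1$ forces $|y-y'|\lesssim\delta$, and \eqref{eqn: angles} is just the Frostman condition. This completes the proof of Theorem \ref{thm: measure}.

\subsection{Right angles in higher dimensions}

To prove \eqref{eqn: angles} in general, fix $z\in E_2$ and translate it to the origin. Then $|y|\sim1$ on $E_1$, uniformly in $z$. Let $\alpha_1$ and $\beta_1$ be the images of $\mu_1\times\mathcal L^1|_{[1,2]}$ under
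\[
(y,t)\mapsto u=t(y,-1)\qquad\text{and}\qquad(y',t')\mapsto v=t'(y',|y'|^2).
\]
The second map has the inverse $(p,q)\mapsto(qp/|p|^2,\,|p|^2/q)$, which is Lipschitz where $|p|\sim q\sim1$. Hence $\beta_1$, like $\alpha_1$, is $(s+1)$-Frostman, uniformly in $z$. By Cauchy--Schwarz and Lemma \ref{lem: sieve} in $\R^{d+1}$,
\begin{equation*}
\left|\iint e^{2\pi i\tau u\cdot v}\,d\alpha_1(u)\,d\beta_1(v)\right|
\le\left(\int|\hat\beta_1(|\tau|u)|^2\,d\alpha_1(u)\right)^{1/2}
\lesssim|\tau|^{\frac{d+1}2-(s+1)}=|\tau|^{-\gamma}
\end{equation*}
for $|\tau|\ge1$. The same bound is trivial for $0<|\tau|<1$. Now $u\cdot v=tt'\,(y-y')\cdot y'$, so each pair $(y,y')$ counted in $\Lambda(\delta)$ satisfies $|u\cdot v|\le4\delta$ for all $t,t'\in[1,2]$. Fix a Schwartz function $\psi\ge0$ on $\R$ with $\psi\ge1$ on $[-4,4]$. By Fourier inversion, these pairs have measure at most
\begin{equation*}
\iint\psi\Big(\frac{u\cdot v}\delta\Big)\,d\alpha_1(u)\,d\beta_1(v)\lesssim\delta\int|\hat\psi(\delta\tau)|\,|\tau|^{-\gamma}\,d\tau\lesssim\delta^\gamma,
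\end{equation*}
where the integral converges because $\gamma<1$. This proves \eqref{eqn: angles}, and with it Proposition \ref{prop: pinned} and Theorem \ref{thm: pinned}. \qed

\begin{rem}
Both theorems remain true if $x,y,z$ are required to be pairwise distinct. Indeed, we proved that $\nu$ and almost every $\nu_x$ are absolutely continuous, and the excluded configurations are null for the product measures that define them.
\end{rem}

\section{Nonempty interior for multilinear box sets}\label{sec: interval}

The same two estimates apply to the multilinear sets of \cite{BIO},
\begin{equation*}
\Box_{n,x}(E)=\Big\{\Big(\sum_{j=1}^n|x-y^j|^2\Big)^{1/2}\colon y^1,\dots,y^n\in E\text{ distinct}\Big\}.
\end{equation*}

\begin{cor}\label{cor: interval}
Let $E\subset\R^d$, $d\ge1$, be compact, and suppose that
\[
\dim(E)>\begin{cases}
\frac d2+\frac12,& n=2,\\[2pt]
\frac d2+\frac3{10},& n=3,\\[2pt]
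\frac d2+\frac16,& n\ge4.
\end{cases}
\]
Then $\Box_{n,x}(E)$ contains an interval for some $x\in E$.
\end{cor}

\begin{proof}
Choose $s<\dim(E)$ above the stated threshold, with $s<\frac{d+1}2$ if $n\ge3$. Put $F_j(x,\tau)=\int e^{\pi i\tau|x-y|^2}\,d\mu_j(y)$ for $1\le j\le n$, and let $\|\cdot\|_p$ denote the norm in $L^p(\mu\times\mathcal L^1|_{[R,2R]})$, where $R\geq 1$. We have $|F_j|\le1$. Lemma \ref{lem: sieve}, used as in \eqref{eqn: decay}, gives $\|F_j\|_2^2\lesssim R^{d+1-2s}$. If $n\ge3$, Proposition \ref{prop: pinned} also gives $\|F_jF_k\|_2^2\lesssim R^{\frac{3d+1}2-3s}$ for $j\ne k$. By Cauchy--Schwarz,
\[
\|F_1\cdots F_n\|_1\le\begin{cases}
\|F_1\|_2\,\|F_2\|_2\lesssim R^{d+1-2s},& n=2,\\[2pt]
\|F_1F_2\|_2\,\|F_3\|_2\lesssim R^{\frac{5d+3}4-\frac{5s}2},& n=3,\\[2pt]
\|F_1F_2\|_2\,\|F_3F_4\|_2\lesssim R^{\frac{3d+1}2-3s},& n\ge4.
\end{cases}
\]
In each case the exponent is negative. The image of $\mu_1\times\dots\times\mu_n$ under $\frac12\sum_j|x-y^j|^2$ has Fourier transform of modulus $|F_1\cdots F_n|(x,\cdot)$. Summing over dyadic $R$ shows that this is integrable for $\mu$-almost every $x$. For such $x$ the image measure has a continuous density, so its support contains an interval. That support is contained in the image of the compact set $E_1\times\dots\times E_n$, and the result follows.
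\end{proof}

\begin{thebibliography}{GGPP23}

\bibitem[BI86]{BI} E. Bombieri and H. Iwaniec, On the order of $\zeta(\frac12+it)$, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 13 (1986), 449--472.

\bibitem[BIO23]{BIO} T. Borges, A. Iosevich and Y. Ou, A singular variant of the Falconer distance problem, arXiv:2306.05247.

\bibitem[BIY26]{BIY} W. Burstein, A. Iosevich and A. Yavicoli, Falconer's conjecture through descent and chaining, arXiv:2611.14867.

\bibitem[Bou10]{Bou} J. Bourgain, The discretized sum-product and projection theorems, \emph{J. Anal. Math.} 112 (2010), 193--236.

\bibitem[Dem14]{Dem} C. Demeter, Incidence theory and restriction estimates, arXiv:1401.1873.

\bibitem[DORZ23]{DORZ} X. Du, Y. Ou, K. Ren and R. Zhang, New improvement to Falconer distance set problem in higher dimensions, arXiv:2309.04103.

\bibitem[Dya19]{Dya} S. Dyatlov, An introduction to fractal uncertainty principle, \emph{J. Math. Phys.} 60 (2019), 081505.

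\bibitem[EIT11]{EIT} S. Eswarathasan, A. Iosevich and K. Taylor, Fourier integral operators, fractal sets, and the regular value theorem, \emph{Adv. Math.} 228 (2011), 2385--2402.

\bibitem[Fal82]{Fal82} K. J. Falconer, Hausdorff dimension and the exceptional set of projections, \emph{Mathematika} 29 (1982), 109--115.

\bibitem[Fal85]{Fal85} K. J. Falconer, On the Hausdorff dimensions of distance sets, \emph{Mathematika} 32 (1985), 206--212.

\bibitem[FP26]{FP} J. M. Fraser and T. Pham, On Fourier decay and the distance set problem, arXiv:2604.19486.

\bibitem[GGPP23]{GGPP} J. Gaitan, A. Greenleaf, E. A. Palsson and G. Psaromiligkos, On restricted Falconer distance sets, arXiv:2305.18053.

\bibitem[GIOW20]{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang, On Falconer's distance set problem in the plane, \emph{Invent. Math.} 219 (2020), 779--830.

\bibitem[GLW26]{GLW} S. Gan, B. Liu and S. Wu, Lebesgue measure of distance sets and $L^2$ ball inflation, arXiv:2610.05015.

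\bibitem[IKL17]{IKL} A. Iosevich, D. Koh and M. Lewko, Finite field restriction estimates for the paraboloid in high even dimensions, arXiv:1712.05549.

\bibitem[ILL+26]{ILLLR} K. Inami, J. Li, Y. Liang, B. Liu and F. Romero Acosta, On the proof of Falconer distance conjecture, arXiv:2611.13789.

\bibitem[KPS24]{KPS} D. Koh, T. Pham and C.-Y. Shen, Falconer type functions in three variables, \emph{J. Funct. Anal.} 286 (2024); arXiv:2106.01612.

\bibitem[KPSV21]{KPSV} D. Koh, T. Pham, C.-Y. Shen and L. A. Vinh, A sharp exponent on sum of distance sets over finite fields, \emph{Math. Z.} 297 (2021).

\bibitem[Mat15]{Mat} P. Mattila, \emph{Fourier Analysis and Hausdorff Dimension}, Cambridge University Press, 2015.

\bibitem[Ope26]{OAI} OpenAI, The Falconer distance conjecture in all dimensions, preprint, 2026, github.com/openai/math.

\bibitem[Pha25]{Pham} M.-Q. Pham, On Falconer type functions and the distance set problem, arXiv:2510.15118.

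\end{thebibliography}

\end{document}
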